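\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}
\newcommand{\mbfu}{\mathbf{u}}
\newcommand{\mbff}{\mathbf{f}}
\newcommand{\mbfy}{\mathbf{y}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Discrete evolutions with variable coefficients]{Uniqueness and Non-uniqueness for Discrete Evolutions with Variable Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Hardy's uncertainty principle fails completely on $\Z^d$, $d\ge2$, for time-independent conductances close to one and a bounded time-dependent potential. On a chain it survives, even for time-dependent conductances with geometric means. We find its exact threshold and apply it to the Toda and Fermi--Pasta--Ulam lattices. For general time-independent hopping, the critical decay on a whole time interval is $\exp(-\gamma|j|^{3/2})$, and we compute $\gamma$.
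\end{abstract}

\maketitle

\section{Introduction}
This paper is about evolutions
\begin{equation}\label{eq:ev}
\partial_tu_j=A_{j,j-1}(t)u_{j-1}+A_{j,j}(t)u_j+A_{j,j+1}(t)u_{j+1},\qquad j\in\Z,
\end{equation}
where $u_j$ takes values in a Hilbert space $X$ and the entries $A_{j,k}(t)$ are uniformly bounded operators on $X$. The choice $X=\C$ gives chains, and $X=l^2(\Z^{d-1})$ gives heat and Schr\"odinger equations on $\Z^d$. We call $A_{j,j-1}$ the \emph{hopping}. The question is the following.

\medskip
{\em How fast can a non-zero solution decay in $j$ at both times $t=0$ and $t=T$?}
\medskip

For the free Schr\"odinger equation on $\Z$ the critical rate is that of a Bessel function, roughly $(eT/2j)^j$, see \cite{JLMP}. Fast decaying perturbations were treated in \cite{AT1}. Lyubarskii and Malinnikova \cite{LM} proved that, with $T$ multiplied by a lower bound for the hopping, the same rate is critical in the class of time-independent banded operators with commuting entries. Their proof uses entire functions and needs the whole equation to be autonomous.

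The continuous theory of Escauriaza, Kenig, Ponce and Vega \cite{EKPV} allows time-dependent potentials, and this is why it applies to non-linear equations. We refer to \cite{FBM} for a survey and to \cite{FSWZZ} for variable coefficients. For the lattice Laplacian with a time-dependent potential, uniqueness under decay $\exp(-\gamma j\log j)$ with large $\gamma$ was proved in \cite{JLMP,FBV}. These articles assume constant hopping. However, the difference of two solutions of the Toda or Fermi--Pasta--Ulam lattice solves \eqref{eq:ev} with hopping that depends on both $j$ and $t$. Kr\"uger and Teschl \cite{KT} proved unique continuation for the Toda lattice from a time interval. Alvarez-Romero and Teschl \cite{AT2} used its scattering theory to show that a solution which approaches a constant one like $n^{-(2+\eps)n}$ at two times is constant.

We describe what becomes of the theorem of \cite{LM} when time dependence is allowed. The outcome is decided by whether the hopping stretches all vectors of $X$ equally.

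If it does, as on a chain, the theorem survives. Let the hopping be $a_j(t)>0$ times an isometry, up to an error $o(j^{-1/2})$. Let $a_j$ be smooth in $t$, with geometric mean $b(t)$ over $j$. Then every non-zero solution satisfies
\[
\limsup_{j\to\infty}\big(j!\,\|u_j(0)\|\big)^{1/j}+\limsup_{j\to\infty}\big(j!\,\|u_j(T)\|\big)^{1/j}\ge\int_0^Tb(t)\,dt,
\]
and equality is attained for each such equation (Theorem \ref{th:m}). No regularity in $j$ is required. We deduce the exact threshold for any two bounded solutions of the Toda lattice, and for non-integrable chains.

If it does not, two-time uniqueness can fail at \emph{every} rate of decay. On $\Z^d$, $d\ge2$, we construct time-independent conductances close to one and a bounded scalar complex potential for which a solution starts on a hyperplane and returns exactly to its initial state (Theorem \ref{th:ex}). The hopping is $1+O(j^{-1/2}\log j)$, so the exponent $1/2$ above is optimal.

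What remains true in general is uniqueness from decay on a time interval, but on a new scale. If the hopping is time-independent, with singular values in $[\delta,a]$, the critical rate is exactly
\[
\exp\Big(-\tfrac13\log(a/\delta)\,j^{3/2}\Big),
\]
and it is attained by a unitary evolution (Theorem \ref{th:32}).

The positive results rest on commutator estimates, and the idea of improving a weight step by step comes from \cite{EKPV}. To handle rough hopping we use a Carleman inequality whose positivity can be checked site by site, together with a corrector for the weight. The examples adapt the idea of Pli\'s \cite{P} and Meshkov \cite{M} of passing a solution from one mode to another.

Section 2 contains model examples and removes the commutativity assumption from \cite{LM}. Section 3 has the weighted estimates, and Section 4 the sharp uniqueness theorem with its non-linear consequences. The counterexample is built in Section 5. Section 6 treats decay on a time interval.

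\section{Preliminaries}

\subsection{Tridiagonal evolutions}
The entries in \eqref{eq:ev} are measurable in $t$, and we always assume that each $A_{j,j-1}(t)$ is injective. A \emph{solution} is a sequence $\mbfu=\{u_j\}$ of uniformly bounded Lipschitz functions $[0,T]\to X$ that satisfies \eqref{eq:ev} almost everywhere. This includes all $l^2(X)$-valued solutions. By Picard iteration the Cauchy problem is uniquely solvable in both directions of time, and the property $\lim_{j\to+\infty}u_j=0$ is preserved.

If $u_j=u_{j+1}=0$ on a time interval, then \eqref{eq:ev} gives $u_{j-1}=0$ there. Hence
\begin{equation}\label{eq:down}
u_j=0\ \text{on an interval $J$ for all large }j\quad\Longrightarrow\quad\mbfu\equiv0 .
\end{equation}

\subsection{Time-independent operators}
It is asked in \cite{LM} whether the commutativity of the entries is needed. It is not. We record this so that the failure in Section 5 can be attributed to time dependence alone.

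\begin{proposition}\label{pr:stat}
Let $A$ be a time-independent operator on $l^2(X)$ with uniformly bounded entries, $A_{j,k}=0$ for $|j-k|>s$, and $\|A_{j,j\pm s}^{-1}\|\le\delta^{-1}$. If $\partial_t\mbfu=A\mbfu$ and
\[
\|u_j(0)\|+\|u_j(T)\|\le C\Big(\frac{e\delta T}{(2+\eps)|k|}\Big)^{|k|},\qquad k=[j/s]\ne0,
\]
then $\mbfu\equiv0$.
\end{proposition}

\begin{proof}
By \cite[Proposition 3.3]{LM}, these assumptions imply $\langle\mbfu(0),\mathbf e\rangle=0$ for every sequence $\mathbf e$ such that $A^*\mathbf e=\bar\lambda\mathbf e$ for some $\lambda\in\C$. Such a sequence grows at most exponentially, and its entries with $-s\le j<s$ can be prescribed arbitrarily. Let $Y$ be the space of sequences supported on these indices, and let $\iota_jx$ be the sequence with the single entry $x$ at $j$. For $j\ge s$,
\[
\iota_j=\Big(A\iota_{j-s}-\sum_{k=j-2s}^{j-1}\iota_kA_{k,j-s}\Big)A_{j,j-s}^{-1},
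\]
and there is a similar identity for $j<-s$. By induction $\iota_j=\sum_{m\le|j|}A^mC_{j,m}$, where $C_{j,m}:X\to Y$ and $\sum_m\|C_{j,m}\|\le K^{|j|+1}$. Thus $\mbfu(0)=\sum_mA^m\mbfy_m$, where the vectors $\mbfy_m=\sum_jC_{j,m}u_j(0)\in Y$ decay faster than any exponential. Orthogonality becomes $\sum_m\lambda^m\langle\mbfy_m,\mbfy\rangle=0$ for all $\lambda\in\C$ and $\mbfy\in Y$. So all $\mbfy_m$ vanish.
\end{proof}

\subsection{Model examples}\label{ss:mod}
For a smooth $z:[0,T]\to\C$ put $u_j=z^j/j!$ for $j\ge0$ and $u_j=0$ for $j<0$. Then $\partial_tu_j=z'(t)u_{j-1}$. If $z'=b>0$ and $z$ vanishes at some point of $[0,T]$, then $|z(0)|+|z(T)|=\int_0^Tb$. This is the critical decay of Section 4.

If instead $z$ is a closed curve with $z(0)=z(T)=0$, the solution is supported at one site at both times. This is the mechanism of Bloch oscillations and dynamic localization \cite{DK}. It shows that the phase of the hopping cannot be allowed to rotate freely. In Section 5 we imitate this rotation with positive time-independent hopping.

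\section{Weighted estimates}

\subsection{Assumptions and normalization}
In Sections 3 and 4 we assume the following.
\begin{enumerate}
\item[(H1)] $\sup_t\|A_{j,j-1}(t)-a_j(t)U_j\|=o(j^{-1/2})$ as $j\to+\infty$. Here the $U_j$ are time-independent isometries of $X$, $a_j>0$, and the functions $\log a_j$, $j\ge1$, are bounded in $C^4[0,T]$.
\item[(H2)] For some numbers $\Pi_j>0$ and each $t$, the limit
\[
b(t)=\lim_{j\to\infty}\big(a_1(t)\cdots a_j(t)/\Pi_j\big)^{1/j}
\]
exists in $(0,\infty)$.
\end{enumerate}
We measure the decay of a solution by
\[
\rho(t)=\limsup_{j\to+\infty}\big(j!\,\|u_j(t)\|/\Pi_j\big)^{1/j}.
\]

The functions $j^{-1}\sum_{k\le j}\log(a_k(t)/a_k(0))$ are bounded in $C^4$ and converge pointwise. Hence they converge in $C^3$, and $\log b\in C^3$. We take $\int_0^tb$ as the new time and keep the old notation. This replaces $a_j$ by $a_j/b$, $b$ by $1$, and $T$ by $\int_0^Tb$. Put
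\[
v_j=\frac{u_j}{a_1\cdots a_j},\qquad W_j=-\big(\log(a_1\cdots a_j)\big)',\qquad w_j=W_j-W_{j-1},
\]
with $v_0=u_0$ and $W_0=0$. Then for $j\ge1$
\begin{gather}
v_j'=U_jv_{j-1}+W_jv_j+E_j,\label{eq:v}\\
\|E_j\|\le\eps_jj^{-1/2}\|v_{j-1}\|+C\|v_j\|+C\|v_{j+1}\|,\qquad\eps_j\to0,\label{eq:E}\\
\|W_j\|_{C^2}=o(j),\qquad\|w_j\|_{C^2}\le C.\label{eq:W}
\end{gather}
Moreover $\|v_j\|\le K^{j+1}$ for some $K\ge1$, and $\rho(t)=\limsup(j!\,\|v_j(t)\|)^{1/j}$. The rest of this section uses this normalization.

\subsection{Controlled decay}
\begin{lemma}\label{le:pre}
If $\rho(t_0)<r$ and $\vartheta>1$, then $j!\,\|v_j(t)\|\le C(r+\vartheta|t-t_0|)^j$ for all $j\ge0$ and $t\in[0,T]$.
\end{lemma}

\begin{proof}
By symmetry let $t\ge t_0$. The functions $y_j=\|v_j\|$ satisfy
\[
y_j'\le(1+\eta_j)y_{j-1}+\eta_jj\,y_j+Cy_{j+1},\qquad 0\le\eta_j\to0.
\]
If $j_0$ is large, both $Y_j=(r+\vartheta(t-t_0))^j/j!$ and $Z_j=(2K)^je^{j(t-t_0)}$ satisfy the opposite inequality for $j>j_0$. Choose $C_1$ so that $y_j\le C_1Y_j$ for $t=t_0$ and all $j$, and also for $j\le j_0$ and all $t$. For $\eps>0$ the bound $y_j\le C_1Y_j+\eps Z_j$ holds for all sufficiently large $j$. It holds for the remaining $j$ by the comparison principle for finite systems with non-negative off-diagonal coefficients. Let $\eps\to0$.
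\end{proof}

\subsection{A Carleman inequality}
Let $\phi_j$ be real $C^2$ functions on $I=[t_0,t_1]\subset[0,T]$. Define
\begin{gather*}
R_j=e^{\phi_j-\phi_{j-1}},\qquad D_j=\phi_j'+W_j,\qquad\beta_j=2(\phi_j'-\phi_{j-1}')+w_j,\\
Q_j=R_{j+1}^2-R_j^2+2D_j'-2\beta_jD_j-\beta_j' .
\end{gather*}

\begin{lemma}\label{le:car}
Suppose that for some $\lambda\ge0$, $M\ge1$ and all $j\ge j_1\ge1$
\begin{equation}\label{eq:hyp}
\frac1M\le\frac{R_j^2}{j(j+\lambda)}\le M,\quad|D_j|\le M(j+\lambda),\quad|\beta_j|\le M,\quad Q_j\ge\frac{j+\lambda}M .
\end{equation}
Suppose also that $f_j=e^{\phi_j}v_j$ decays exponentially in $j$, uniformly on $I$. Then
\[
\sum_{j\ge j_0}(j+\lambda)\int_I\|f_j\|^2dt\le C\sum_{j\ge j_0}(j+\lambda)\big(\|f_j(t_0)\|^2+\|f_j(t_1)\|^2\big)+C\max_Ie^{2\phi_{j_0}},
\]
where $j_0$ and $C$ depend only on $M$, $j_1$, the equation and the solution.
\end{lemma}

\begin{proof}
First let $\mbff$ be any finitely supported sequence of Lipschitz functions with $f_j=0$ for $j<j_0$, where $j_0>j_1$. Put
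\[
(B\mbff)_j=R_jU_jf_{j-1}+D_jf_j,\qquad\mathbf F=\mbff'-B\mbff,\qquad p_j=\re\langle U_jf_{j-1},f_j\rangle .
\]
Expanding the squares gives
\[
\|\mathbf F\|^2+2\frac d{dt}\re\langle B\mbff,\mbff\rangle=\|\mbff'+B^*\mbff\|^2+\|B\mbff\|^2-\|B^*\mbff\|^2+2\re\langle B'\mbff,\mbff\rangle .
\]
We have $\|U_jx\|=\|x\|\ge\|U_j^*x\|$ and $\beta_j=R_j'/R_j+D_j-D_{j-1}$. So the right-hand side is at least
\[
\sum_j\big(R_{j+1}^2-R_j^2+2D_j'\big)\|f_j\|^2+2\sum_j\beta_jR_jp_j .
\]
The cross terms can be eliminated one site at a time, because
\[
R_jp_j=\tfrac12\big(\|f_j\|^2\big)'-D_j\|f_j\|^2-\re\langle F_j,f_j\rangle .
\]
We arrive at
\begin{multline}\label{eq:id}
\sum_jQ_j\|f_j\|^2\le\|\mathbf F\|^2+2\sum_j\beta_j\re\langle F_j,f_j\rangle\\
+\frac d{dt}\Big(2\re\langle B\mbff,\mbff\rangle-\sum_j\beta_j\|f_j\|^2\Big).
\end{multline}

Integrate \eqref{eq:id} over $I$. By truncation, the result applies to the sequence equal to $e^{\phi_j}v_j$ for $j\ge j_0$ and to zero for $j<j_0$. By \eqref{eq:hyp} the last bracket is at most $C\sum(j+\lambda)\|f_j\|^2$ in absolute value. By \eqref{eq:v} and \eqref{eq:E}, $\|F_{j_0}\|\le C(j_0)e^{\phi_{j_0}}$, and for $j>j_0$
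\[
\|F_j\|\le\eps_j\sqrt{M(j+\lambda)}\,\|f_{j-1}\|+C\|f_j\|+C\sqrt M\,\|f_{j+1}\| .
\]
If $j_0$ is large, independently of $\lambda$, the terms with $j>j_0$ and the term $M^2\|\mbff\|^2$ coming from the second sum in \eqref{eq:id} are absorbed by the left-hand side.
\end{proof}

\section{A sharp uniqueness result for time-dependent hopping}

\subsection{Main result}
\begin{theorem}\label{th:m}
Assume {\rm(H1)} and {\rm(H2)}. If a solution of \eqref{eq:ev} satisfies
\[
\rho(0)+\rho(T)<\int_0^Tb(t)\,dt,
\]
then $\mbfu\equiv0$. For each $t_0\in[0,T]$, any non-zero solution that is finitely supported at time $t_0$ has $\rho(0)=\int_0^{t_0}b$ and $\rho(T)=\int_{t_0}^Tb$.
\end{theorem}

\begin{remark}
If the $a_j$ do not depend on time, {\rm(H2)} holds with $\Pi_j=a_1\cdots a_j$ and $b=1$. So for $X=\C$ and $s=1$, Proposition \ref{pr:stat} remains true with any bounded time-dependent potential, and with decay on one side only. We do not know whether {\rm(H2)} can be dropped at the cost of a smaller threshold.
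\end{remark}

\begin{proof}
We use the normalization $b=1$. The second statement follows from the first, since Lemma \ref{le:pre} gives $\rho(0)\le t_0$ and $\rho(T)\le T-t_0$. The first is proved in three steps.

\subsubsection*{Step 1}
Choose $\rho(0)<s_0<s_1<T-\rho(T)$ and mollify $\vartheta\operatorname{dist}(t,[s_0,s_1])^2$, with $\vartheta<1$ close to one. We get a smooth $G\ge0$ that vanishes on an interval $J$ and satisfies
\[
\max G''<2,\qquad G(0)>\rho(0)^2,\qquad G(T)>\rho(T)^2 .
\]
Let $S$ be the set of $c>0$ for which there is a constant $C$ with
\[
j!\,\|v_j(t)\|\le C\big(G(t)+c\big)^{j/2},\qquad j\ge0,\ t\in[0,T].
\]
By Lemma \ref{le:pre}, $S$ is a half-line. We claim that $\inf S=0$.

Suppose that $c=\inf S>0$. Put $g=\sqrt{G+c}$ and $q=g'/g$. Take $0<\eps<c/2$ and a large integer $N$. Let $c_j=c-\eps$ for $j\le N$ and $c_j=c+\eps$ for $j\ge2N$, with linear interpolation in between. Define $\phi_0=0$ and
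\begin{equation}\label{eq:phi}
\phi_j-\phi_{j-1}=\log j-\frac12\log(G+c_j)-\frac{G'\,W_{j-1}}{2j}.
\end{equation}
The last term is the corrector.

Write $r$ for any quantity bounded by $C\eps+o(1)$ as $j\to\infty$, uniformly in $t$, $N$ and $\eps$. By \eqref{eq:W}, $\phi_j'-\phi_{j-1}'=-q+r$ and $\phi_j''-\phi_{j-1}''=-q'+r$. Therefore
\[
R_j=\frac jg(1+r),\quad D_j=j(-q+r),\quad D_j'=j(-q'+r),\quad\beta_j=-2q+w_j+r,
\]
and $\beta_j'=O(1)$. Since $|c_{j+1}-c_j|\le4\eps/j$ and $G'/2=g^2q$, we also have $\log(R_{j+1}/R_j)=j^{-1}(1-g^2qw_j+r)$. Thus
\[
R_{j+1}^2-R_j^2=j\big(2g^{-2}-2qw_j+r\big),\qquad-2\beta_jD_j=j\big(-4q^2+2qw_j+r\big).
\]
The terms with $w_j$, which are not small, cancel in the sum. Using $q'=G''/(2g^2)-2q^2$ we obtain
\[
Q_j=j\Big(\frac{2-G''}{g^2}+r\Big).
\]
Fix $\eps$ small enough. Then \eqref{eq:hyp} holds with $\lambda=0$, and with $M$ and $j_1$ independent of $N$.

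\subsubsection*{Step 2}
By \eqref{eq:phi} and \eqref{eq:W},
\[
e^{\phi_j}=j!\,e^{o(j)}\prod_{k\le j}(G+c_k)^{-1/2},
\]
where $o(j)$ does not depend on $N$. Since $c+\eps/2\in S$, the sequence $f_j=e^{\phi_j}v_j$ decays exponentially for each $N$. At $t=0$ and $t=T$ it decays exponentially uniformly in $N$, because $c_k>0$ and $G>\rho^2$ there. Lemma \ref{le:car} now bounds $\sum_jj\int_0^T\|f_j\|^2dt$ independently of $N$.

By Fatou's lemma this sum is also finite for the weight \eqref{eq:phi} with $c_j\equiv c-\eps$. For this weight the equation $f_j'=R_jU_jf_{j-1}+D_jf_j+e^{\phi_j}E_j$ gives $\|f_j'\|_{L^2}\le Cj$. Hence $\max_t\|f_j\|\le Cj$, and $c-\eps/2\in S$. This contradiction proves the claim. Since $G=0$ on $J$, for every $\eta>0$ we have
\begin{equation}\label{eq:fast}
j!\,\|v_j(t)\|\le C_\eta\eta^j,\qquad t\in J.
\end{equation}

\subsubsection*{Step 3}
Take a smooth $\chi\le0$ on $J$, equal to $-1$ at the endpoints and to $0$ on an interval $J'\subset J$. For an integer $\lambda\ge1$ and a constant $L\ge1$ put
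\[
e^{\phi_j}=e^{\lambda\chi(t)}\prod_{k=1}^jL\sqrt{k(k+\lambda)}=e^{\lambda\chi(t)}L^jj!\binom{j+\lambda}j^{1/2}.
\]
Now $R_{j+1}^2-R_j^2=L^2(2j+1+\lambda)$, $D_j=\lambda\chi'+W_j$ and $\beta_j=w_j$. So $Q_j\ge(L^2-C)(j+\lambda)$, with $C$ independent of $L$ and $\lambda$. Fix $L^2=C+1$. Then \eqref{eq:hyp} holds on $J$, uniformly in $\lambda$.

By \eqref{eq:fast} with $\eta=1/(2L)$, we have $\|f_j\|\le Ce^{\lambda\chi}2^{(\lambda-j)/2}$. The endpoint terms in Lemma \ref{le:car} are therefore bounded in $\lambda$. Also $e^{2\phi_{j_0}}\le C\lambda^{j_0}$ on $J$, while $e^{2\phi_j}\ge\lambda^j$ on $J'$. The lemma gives
\[
\lambda^{j+1}\int_{J'}\|v_j\|^2dt\le C\lambda^{j_0},\qquad j\ge j_0 .
\]
Letting $\lambda\to\infty$ we get $v_j=0$ on $J'$ for $j\ge j_0$, and \eqref{eq:down} finishes the proof.
\end{proof}

\subsection{Non-linear chains}
Let $\Phi\in C^\infty(\R)$ with $\Phi''>0$. The Fermi--Pasta--Ulam lattice is
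\begin{equation}\label{eq:fpu}
\partial_tr_n=p_{n+1}-p_n,\qquad\partial_tp_n=\Phi'(r_n)-\Phi'(r_{n-1}).
\end{equation}

\begin{corollary}\label{co:fpu}
Let $(r,p)$ be a bounded real solution of \eqref{eq:fpu} on $[0,T]$. Suppose that for some $\Pi_n>0$ and each $t$ the mean sound speed
\[
c(t)=\lim_{n\to\infty}\big(\Phi''(r_1(t))\cdots\Phi''(r_n(t))/\Pi_n\big)^{1/(2n)}
\]
exists in $(0,\infty)$. For any other bounded real solution $(\tilde r,\tilde p)$ put
\[
\varrho(t)=\limsup_{n\to+\infty}\Big(\frac{(2n)!}{\Pi_n}\big(|r_n-\tilde r_n|+|p_n-\tilde p_n|\big)(t)\Big)^{1/(2n)} .
\]
Then $\varrho(0)+\varrho(T)\ge\int_0^Tc(t)\,dt$, and equality holds for some $(\tilde r,\tilde p)$.
\end{corollary}

\begin{proof}
Put $u_{2n}=p_n-\tilde p_n$, $u_{2n+1}=r_n-\tilde r_n$ and $k_n=\int_0^1\Phi''(\tilde r_n+\sigma u_{2n+1})\,d\sigma$. Then
\[
\partial_tu_{2n}=k_nu_{2n+1}-k_{n-1}u_{2n-1},\qquad\partial_tu_{2n+1}=u_{2n+2}-u_{2n}.
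\]
By \eqref{eq:fpu} all time derivatives of both solutions are bounded. So (H1) holds with $U_j=-1$, $a_{2n}=k_{n-1}$ and $a_{2n+1}=1$.

We may assume $\varrho(0)<\infty$. Then $u_j(t)\to0$ as $j\to+\infty$, first for $t=0$ and hence for all $t$. Consequently $k_n/\Phi''(r_n)\to1$. If we use the normalizing factor $\Pi_n$ for both $j=2n$ and $j=2n+1$, then (H2) holds with $b=c$, and $\rho=\varrho$. Theorem \ref{th:m} gives the inequality.

For equality, change one coordinate of $(r,p)$ slightly at some time $t_0$. The new solution exists on $[0,T]$ by continuous dependence in $l^\infty$, and the second part of the theorem applies.
\end{proof}

The limit $c(t)$ exists with $\Pi_n=1$ if the initial data are periodic in $n$ or converge as $n\to+\infty$. This covers all square-summable perturbations of an equilibrium. For the Toda lattice, $\Phi(r)=e^{-r}+r$, the hypothesis holds for \emph{every} bounded solution. Indeed, $\partial_t(r_1+\dots+r_n)=p_{n+1}-p_1$ is bounded, so we can take $\Pi_n=\exp(-r_1(0)-\dots-r_n(0))$ and $c=1$.

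\section{Non-uniqueness in higher dimension}

\subsection{Exact return}
Let $|\alpha|=1$. The values $\alpha=1$ and $\alpha=i$ in
\begin{equation}\label{eq:zd}
\partial_tu(x)=\alpha\sum_{x'\sim x}c_{xx'}\big(u(x')-u(x)\big)+V(t,x)u(x),\qquad x\in\Z^d,
\end{equation}
give the heat and Schr\"odinger equations with conductances $c_{xx'}=c_{x'x}>0$.

\begin{theorem}\label{th:ex}
Let $d\ge2$, $T>0$ and $\eps>0$. There exist time-independent conductances $c_{xx'}\in(1-\eps,1+\eps)$, a bounded potential $V:[0,T]\times\Z^d\to\C$, and a non-zero $l^2(\Z^d)$-valued solution of \eqref{eq:zd} such that
\[
u(0,\cdot)=u(T,\cdot),\qquad u(0,x)=0\quad\text{whenever }x_1\ne0 .
\]
On edges parallel to the first axis, $c_{xx'}=1+O(|x_1|^{-1/2}\log|x_1|)$ as $|x_1|\to\infty$, uniformly in the other coordinates.
\end{theorem}

\begin{remark}
By Proposition \ref{pr:stat}, no time-independent potential can do this. By Theorem \ref{th:m}, no bounded potential can do it if the error above is $o(|x_1|^{-1/2})$. We do not know whether the example can be realized with a real potential, that is, with $V/\alpha$ real.
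\end{remark}

The idea is the following. Each row of $\Z^2$ follows the closed curve of Section \ref{ss:mod}. The missing rotation of the hopping is stored in a phase, which has to be reset after about $\sqrt{|x_1|}$ steps. The conductances make the even and the odd rows dominate in turn. A row is reset where it is so small that a slight change of its neighbours pays for the reset.

\subsection{The construction}
\begin{proof}[Proof of Theorem \ref{th:ex}]
It suffices to find $u$ with
\begin{equation}\label{eq:goal}
\Big|\partial_tu(x)-\alpha\sum_{x'\sim x}c_{xx'}u(x')\Big|\le C|u(x)|,
\end{equation}
since $V$ can then be defined by division. It also suffices to take $d=2$. In the remaining directions we use unit conductances and multiply by $2^{-|x_3|-\dots-|x_d|}$. We write $x=(n,y)$ and make the solution and the conductances even in $n$. So let $n\ge0$.

\subsubsection*{Step 1}
Parametrize by arc length a smooth convex closed curve of length $T$ that contains a segment of the real axis around the origin. We get a smooth $z:[0,T]\to\C$ with $z'=e^{i\theta}$, $z(0)=z(T)=0$ and $z\ne0$ on $(0,T)$. Moreover $z'=1$ outside a compact interval $I\subset(0,T)$. Put $\omega=i\theta'z/z'$. For integers $k\ge0$ let $Y_{0,k}=1$ and
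\[
Y_{n,k}=\frac{z^n}{n!}\exp\Big(ik\theta+\frac{k(k-1)}{2n}\,\omega\Big),\qquad n\ge1 .
\]
Outside $I$ we have $Y_{n,k}=z^n/n!$. For $n\ge2$ and $k\le10\sqrt n$,
\begin{equation}\label{eq:Y}
|Y_{n,k}|\asymp\frac{|z|^n}{n!},\qquad|Y_{n,k}'-Y_{n-1,k+1}|\le C|Y_{n,k}|,\qquad Y_{n,0}'=Y_{n-1,1}.
\end{equation}
Only the second relation needs checking, and only on $I$, where $|z|$ is bounded below. There
\[
\frac{Y_{n,k}'}{Y_{n,k}}=\frac{nz'}z+ik\theta'+O(1),\qquad\frac{Y_{n-1,k+1}}{Y_{n,k}}=\frac{nz'}z\exp\Big(\frac{k\omega}n+O\Big(\frac1n\Big)\Big),
\]
and the two agree up to $O(1)$ by the choice of $\omega$. On $I$ we also have $|Y_{n,k}^{(l)}|\le Cn^l|Y_{n,k}|$ for $l=1,2$.

\subsubsection*{Step 2}
Let $m_0$ be large. Put $\sigma_0=0$ and $\sigma_{m^2}=2(-1)^m\log m$ for $m\ge m_0$, and interpolate linearly. For a parity $\nu\in\{0,1\}$ put $\sigma_n^\nu=(-1)^\nu\sigma_n$. If $y\equiv\nu\pmod2$, give the edge between $(n-1,y)$ and $(n,y)$ the conductance
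\[
c_n^\nu=\exp(\sigma_n^\nu-\sigma_{n-1}^\nu)=1+O(n^{-1/2}\log(n+1)).
\]
These numbers are uniformly close to one when $m_0$ is large.

At level $n$ we call the parity $\nu$ \emph{weak} if $\sigma_n^\nu<0$, and we call the other parity \emph{strong}. If $\sigma_n=0$ we declare $\nu=1$ weak. A level $N=m^2$ with $m\ge m_0$ is a \emph{junction} for the parity that is weak at $N$. Define
\[
p_n^\nu=e^{\sigma_n^\nu}Y_{n,k_n^\nu},\qquad k_n^\nu=N-1-n,
\]
where $N$ is the first junction for $\nu$ with $N>n$. For $n\ge m_0^2-4$ we have $k_n^\nu\le10\sqrt n$.

Dropping the index $\nu$, put
\[
Lp_n=p_n'-c_np_{n-1}-\alpha^2c_{n+1}p_{n+1}.
\]
If $n\ge1$ is not a junction for this parity, then $Lp_n=O(p_n)$. For $n\ge m_0^2-4$ this follows from \eqref{eq:Y}. For the finitely many other $n$ it holds because $p_n'=c_np_{n-1}$ outside $I$ and $p_n\neq0$ on $I$. At a junction $N$,
\begin{equation}\label{eq:jun}
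Lp_N=c_N\zeta+O(p_N),\qquad\zeta=e^{\sigma^\nu_{N-1}}\big(Y_{N-1,k_N+1}-Y_{N-1,0}\big).
\end{equation}
The mismatch $\zeta$ vanishes outside $I$, and $|\zeta^{(l)}|\le CN^l|p_{N-1}|$ for $l=0,1,2$. All constants in estimates near a junction are independent of $m_0$.

At each junction we now replace $p_{N-2}$ by $p_{N-2}-\alpha^2c_Np_N/c_{N-1}$. This is a relative change $O(N^{-2})$. It changes $Lp_{N-2}$ by $O(p_{N-1})$ and $Lp_{N-3}$ by $O(p_N)$, so the bounds above persist. By the last relation in \eqref{eq:Y} we gain the exact identity
\begin{equation}\label{eq:exact}
Lp_{N-1}=0 .
\end{equation}

\subsubsection*{Step 3}
Fix a small $\eta>0$ before choosing $m_0$, and put $h_y=e^{-\eta|y|}$. Let $s_y=1$ for $y\equiv0,1$ and $s_y=-1$ for $y\equiv2,3\pmod4$, so that $s_{y-1}+s_{y+1}=0$. Each vertical edge has exactly one weak end $(n,y)$. Give the edge between this end and $(n,y\pm1)$ the conductance $\mu_{n,y}h_y/h_{y\pm1}$. Here $\mu_{n,y}=1+\eta s_y$ if $n$ is a junction, and $\mu_{n,y}=1$ otherwise. For small $\eta$ these conductances lie in $(1-\eps,1+\eps)$. Put
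\[
u(t,n,y)=\alpha^ns_yh_y\big(p_n^\nu(t)+s_y\xi_n^\nu(t)\big),\qquad\nu\equiv y\pmod2 .
\]
We write $\mathrm w$ and $\mathrm s$ for the weak and strong parities. All the corrections $\xi$ vanish, except for the following three at each junction $N$:
\[
\xi_{N-1}^{\mathrm w}=-\frac\zeta\eta,\qquad\xi_{N-1}^{\mathrm s}=-\frac{\zeta'}{2\alpha\eta},\qquad\xi_N^{\mathrm s}=\frac{c_N^{\mathrm w}\zeta}{2\alpha\eta}.
\]

We verify \eqref{eq:goal} at a weak site with $n\ge1$. The contributions of $p_n^{\mathrm s}$ from the two vertical neighbours cancel. So the expression in \eqref{eq:goal}, divided by $\alpha^ns_yh_y$, equals
\[
Lp_n^{\mathrm w}+s_yL\xi_n^{\mathrm w}-2\alpha\mu_{n,y}s_y\xi_n^{\mathrm s}.
\]
There are four cases.
\begin{itemize}
\item For $n=N$ we have $\mu_{N,y}s_y=s_y+\eta$. By \eqref{eq:jun} the expression is
\[
c_N\zeta+O(p_N^{\mathrm w})+s_yc_N\zeta/\eta-(s_y+\eta)c_N\zeta/\eta=O(p_N^{\mathrm w}).
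\]
\item For $n=N-1$ it is $-s_y\zeta'/\eta+s_y\zeta'/\eta=0$, by \eqref{eq:exact}.
\item For $n=N-2$ it is $O(p_{N-2}^{\mathrm w})+O(\zeta)=O(p_{N-2}^{\mathrm w})$.
\item For all other $n$ it is $Lp_n^{\mathrm w}=O(p_n^{\mathrm w})$.
\end{itemize}
Since $\xi_n^{\mathrm w}=0$ for $n\ne N-1$, this proves \eqref{eq:goal} at weak sites.

Next consider a strong site with $n\ge1$. We have $Lp_n^{\mathrm s}=O(p_n^{\mathrm s})$. The vertical neighbours contribute $O(|p_n^{\mathrm w}|+|\xi_n^{\mathrm w}|)=O(p_n^{\mathrm s})$. For $|n-N|\le3$ the choice of $\sigma$ gives $|p_n^{\mathrm w}|\le CN^{-2}|p_n^{\mathrm s}|$, and on $I$ we have $|p_{n-1}|\asymp N|p_n|$ for either parity. Hence
\[
|\xi_n^{\mathrm s}|\le CN^{-1}|p_n^{\mathrm s}|,\qquad|(\xi_n^{\mathrm s})'|\le C|p_n^{\mathrm s}|,\qquad L\xi_n^{\mathrm s}=O(p_n^{\mathrm s}).
\]
For large $m_0$ we get $|p_n^{\mathrm s}+s_y\xi_n^{\mathrm s}|\ge|p_n^{\mathrm s}|/2$, and \eqref{eq:goal} follows.

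At $n=0$ the inequality \eqref{eq:goal} is clear, because $u(t,0,y)=s_yh_y$. Finally, $u(t)\in l^2(\Z^2)$, and $u(t,n,y)=0$ for $n\ne0$ when $t=0$ or $t=T$.
\end{proof}

With $h_y\equiv1$ the construction has period four in $y$. Numbering the sites of $\Z\times\Z/4\Z$ by $4n+y$, we obtain a real symmetric band matrix with $X=\C$ and $s=4$. After adding a bounded time-dependent diagonal potential, it has a non-zero solution that is finitely supported at two times. So the main theorem of \cite{LM} does not extend to time-dependent potentials even for scalar entries.

\section{Decay on a time interval}
We finish with the statement that replaces two-time uniqueness for general time-independent hopping.

\begin{theorem}\label{th:32}
Let $0<\delta\le a$ and $\kappa=\log(a/\delta)$. Suppose that $A_{j,j-1}=A_j$ does not depend on $t$ and $\delta\|x\|\le\|A_jx\|\le a\|x\|$ for all $x\in X$. If a solution of \eqref{eq:ev} satisfies
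\[
\max_{0\le t\le T}\|u_j(t)\|\le Ce^{-\gamma j^{3/2}},\qquad j\ge0,
\]
with $\gamma>\kappa/3$, then $\mbfu\equiv0$.

For $\kappa>0$ this is false when $\gamma=\kappa/3$. Namely, for $X=l^2$ there exist diagonal operators $A_j$ with entries in $\{\delta,a\}$, uniformly bounded self-adjoint operators $V_j(t)$, and a solution of
\[
i\partial_tu_j=A_ju_{j-1}+A_{j+1}u_{j+1}+V_j(t)u_j
\]
with $\|u_j(t)\|\asymp\exp(-\frac\kappa3|j|^{3/2})$ for all $j\in\Z$ and $t\in\R$.
\end{theorem}

\begin{proof}
\subsubsection*{Step 1}
Fix $\beta$ with $\kappa/2<\beta<3\gamma/2$. For $\lambda\ge2$ put $R_k=\lambda e^{\beta\sqrt k}$ and $e^{\phi_j}=R_1\cdots R_j$. Let $\tau\in\R$. Let $x_j\in X$ decay faster than any exponential, with $x_0=0$, and put $y_j=i\tau x_j-A_jx_{j-1}$. We claim that
\begin{equation}\label{eq:res}
e^{\phi_j}\|x_j\|\le\frac C\lambda\sum_{k\ge1}e^{-(\beta-\kappa/2)|j-k|}e^{\phi_k}\|y_k\|,\qquad j\ge1,
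\end{equation}
with $C$ independent of $\tau$ and $\lambda$.

If $|\tau|\ge\sqrt{a\delta}R_j$, we iterate $|\tau|\|x_k\|\le a\|x_{k-1}\|+\|y_k\|$. Then $e^{\phi_k}\|y_k\|$, for $k\le j$, appears with the coefficient
\[
\frac1{|\tau|}\prod_{i=k+1}^j\frac{aR_i}{|\tau|}\le\frac1{\sqrt{a\delta}R_j}\prod_{i=k+1}^je^{\kappa/2-\beta(\sqrt j-\sqrt i)} .
\]
If $|\tau|<\sqrt{a\delta}R_j$, we iterate $\delta\|x_{k-1}\|\le|\tau|\|x_k\|+\|y_k\|$. The remainder tends to zero, and for $k>j$ the coefficient is
\[
\frac1{\delta R_k}\prod_{i=j+1}^{k-1}\frac{|\tau|}{\delta R_i}\le\frac1{\delta R_k}\prod_{i=j+1}^{k-1}e^{\kappa/2-\beta(\sqrt i-\sqrt j)} .
\]
Put $l=|j-k|$ and $n=\max(j,k)$. In both products $|\sqrt i-\sqrt j|\ge|i-j|/(2\sqrt n)$. So both coefficients are at most
\[
\frac C\lambda\exp\Big(\frac{\kappa l}2-\beta\sqrt n-\frac{\beta\,l(l-1)}{4\sqrt n}\Big).
\]
Since $\sqrt n+l(l-1)/(4\sqrt n)\ge l-1$, this proves \eqref{eq:res}.

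\subsubsection*{Step 2}
Write $\|\mathbf v\|_\phi^2=\sum_{j\ge1}e^{2\phi_j}\int_0^T\|v_j\|^2dt$. Since $2\beta/3<\gamma$, the hypothesis gives $\|\mbfu\|_\phi\le\exp(C\log^3\lambda)$. For a small $\eps>0$ put
\[
\chi(t)=\exp\big(\eps\lambda\min(t-T/3,\,2T/3-t,\,0)\big)-e^{-\eps\lambda T/3}.
\]
Then $\chi(0)=\chi(T)=0$ and $|\chi'|\le\eps\lambda(\chi+e^{-\eps\lambda T/3})$.

Let $v_j=\chi u_j$ for $j\ge1$ and $v_0=0$, extended by zero outside $[0,T]$. Apply \eqref{eq:res} to the Fourier transform of $\mathbf v$ in $t$. By Young's inequality, Plancherel's theorem and \eqref{eq:ev},
\[
\|\mathbf v\|_\phi\le\frac C\lambda\big\|\{v_j'-A_jv_{j-1}\}\big\|_\phi\le C\Big(\eps+\frac1\lambda\Big)\|\mathbf v\|_\phi+Ce^{-\eps\lambda T/3}\|\mbfu\|_\phi+C .
\]
The last constant comes from the term $\chi A_1u_0$ at $j=1$. Fix $\eps$ small and let $\lambda\to\infty$. Then $\|\mathbf v\|_\phi$ stays bounded, while $e^{\phi_j}\ge\lambda$ for $j\ge1$. So $u_j=0$ on $[T/3,2T/3]$ for $j\ge1$, and \eqref{eq:down} gives $\mbfu\equiv0$.

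\subsubsection*{Step 3}
We construct the example, which is even in $j$. Let $\{e_m\}_{m\ge0}$ be the standard basis of $X$. For $j\ge1$ put $A_je_m=ae_m$ if $j\le m$ and $A_je_m=\delta e_m$ if $j>m$, and let $A_{1-j}=A_j$. Put $\psi(j)=\kappa j^{3/2}/3$, $\tau_m=\sqrt{a\delta}\,e^{\psi'(m)}$, and
\[
x_j^m=\exp\Big(-\psi(m)-\psi'(m)(j-m)-\frac\kappa2|j-m|\Big).
\]
Then $\tau_mx_j^me_m=x_{j-1}^mA_je_m$ for $j\ge1$. For $j\ge0$ define
\[
u_j(t)=\sum_{m:\ |j-m|\le2\sqrt m}x_j^me^{-i\tau_mt}e_m .
\]
For large $m$ and $l=|j-m|\le2\sqrt m+1$, Taylor's formula gives
\[
x_j^me^{\psi(j)}\asymp\exp\Big(\frac{\kappa l^2}{8\sqrt m}-\frac{\kappa l}2\Big).
\]
The right-hand side is $O(e^{-\kappa l/4})$, and $x_j^j=e^{-\psi(j)}$. Hence $\|u_j(t)\|\asymp e^{-\psi(j)}$.

The $m$-th component of $i\partial_tu_j-A_ju_{j-1}$ is non-zero only at the ends of the range of summation, where $l=2\sqrt m+O(1)$. For each $j$ there is a bounded number of such $m$. The size of each of these components is
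\[
\tau_mx_j^m\asymp e^{\kappa\sqrt m/2}\,e^{-\kappa\sqrt m/2}\,e^{-\psi(j)}=e^{-\psi(j)} .
\]
Therefore $f_j=i\partial_tu_j-A_ju_{j-1}-A_{j+1}u_{j+1}$ satisfies $\|f_j\|\le C\|u_j\|$ for all $j$.

Let $\mathcal U(t)e_m=e^{-i\tau_mt}e_m$. Then $u_j(t)=\mathcal U(t)u_j(0)$ and $f_j(t)=\mathcal U(t)f_j(0)$, and the vectors $u_j(0)$ and $f_j(0)$ are real. So there is a real symmetric operator $V_j$ of rank at most two with $V_ju_j(0)=f_j(0)$ and $\|V_j\|\le3C$. We take $V_j(t)=\mathcal U(t)V_j\mathcal U(t)^*$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AT1} I. Alvarez-Romero and G. Teschl, \emph{A dynamic uncertainty principle for Jacobi operators}, J. Math. Anal. Appl. 449 (2017), 580--588.
\bibitem{AT2} I. Alvarez-Romero and G. Teschl, \emph{On uniqueness properties of solutions of the Toda and Kac--van Moerbeke hierarchies}, Discrete Contin. Dyn. Syst. 37 (2017), 2259--2264.
\bibitem{DK} D. H. Dunlap and V. M. Kenkre, \emph{Dynamic localization of a charged particle moving under the influence of an electric field}, Phys. Rev. B 34 (1986), 3625--3633.
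\bibitem{EKPV} L. Escauriaza, C. E. Kenig, G. Ponce and L. Vega, \emph{The sharp Hardy uncertainty principle for Schr\"odinger evolutions}, Duke Math. J. 155 (2010), 163--187.
\bibitem{FSWZZ} L. Fanelli, Y. Song, Y. Wang, J. Zheng and R. Zhou, \emph{Magnetic uncertainty in variable geometry}, arXiv:2604.20794.
\bibitem{FBM} A. Fern\'andez-Bertolin and E. Malinnikova, \emph{Dynamical versions of Hardy's uncertainty principle: a survey}, Bull. Amer. Math. Soc. 58 (2021), 357--375.
\bibitem{FBV} A. Fern\'andez-Bertolin and L. Vega, \emph{Uniqueness properties for discrete equations and Carleman estimates}, J. Funct. Anal. 272 (2017), 4853--4869.
\bibitem{JLMP} Ph. Jaming, Yu. Lyubarskii, E. Malinnikova and K.-M. Perfekt, \emph{Uniqueness for discrete Schr\"odinger evolutions}, Rev. Mat. Iberoam. 34 (2018), 949--966.
\bibitem{KT} H. Kr\"uger and G. Teschl, \emph{Unique continuation for discrete nonlinear wave equations}, Proc. Amer. Math. Soc. 140 (2012), 1321--1330.
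\bibitem{LM} Yu. Lyubarskii and E. Malinnikova, \emph{Sharp uniqueness results for discrete evolutions}, arXiv:1702.03437.
\bibitem{M} V. Z. Meshkov, \emph{On the possible rate of decay at infinity of solutions of second order partial differential equations}, Math. USSR-Sb. 72 (1992), 343--361.
\bibitem{P} A. Pli\'s, \emph{On non-uniqueness in Cauchy problem for an elliptic second order differential equation}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. 11 (1963), 95--100.
\end{thebibliography}

\end{document}
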